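\documentclass[a4paper,oneside,reqno]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{hypothesis}{Hypothesis}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\CC}{\mathbb C}
\newcommand{\VV}{\mathbb V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\av}[1]{\Big\langle #1\Big\rangle}

\begin{document}

\title{An elementary proof of the existence and isolation of Boutroux curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane curve $P(x,y)=0$ is a Boutroux curve if all periods of $y\,dx$ are imaginary. The main theorem of Eynard and Oukassi says that such a curve can be obtained by adjusting the interior coefficients of a Newton polygon, and that the solutions are isolated. We prove both statements using Rouch\'e's theorem, the mean value inequality and Stokes' formula. The proof needs no stratification by genus, no period coordinates and no prepotential. It treats smooth, singular and non-reduced curves at once.
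\end{abstract}

\maketitle

\section{Introduction}

Throughout, $P\in\CC[x,y]$ has degree $d\ge1$ in $y$, and we write
\[
P=\sum_{j=0}^d P_j(x)y^j=P_d(x)\prod_{i=1}^d\big(y-Y_i(x)\big),
\qquad |P|_+=\sum_{j=0}^d|P_j(x)|\,|y|^j .
\]
The letters $c,C$ denote positive constants whose values may change.

\subsection{Purpose and results}

Fix a polynomial $\cP$ for which $y\,dx$ has real residues. Varying its interior coefficients gives an affine space $\cM$. Let $\cM_0\subset\cM$ consist of the curves on which $y\,dx$ has the same polar parts, or \emph{times}, as on $\cP$. We look for $P$ with the \emph{Boutroux property}:
\[
\Re\oint_\gamma y\,dx=0\quad\text{for every loop $\gamma$ on the normalization of $\{P=0\}$ avoiding the punctures.}
\]
Theorem \ref{main} states that $\cM_0$ contains a Boutroux curve and that Boutroux curves are isolated in $\cM_0$.

In the setting of Eynard and Oukassi the times are constant on $\cM$, so $\cM_0=\cM$, and this is their Theorem 4.1 \cite{EO}. They also take for granted that the polygon accounts for all holomorphic forms of every curve in $\cM$. Hypothesis \ref{hpol} is a condition on the polygon that guarantees this. If either assumption is dropped, their statement becomes false (Section \ref{sec:ex}).

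The closest earlier results are the following.

\smallskip
-- For $d=2$ the problem concerns quadratic differentials. It has been treated by extremal methods \cite{Str}, by deformation \cite{Ber}, by potential theory \cite{KS} and by harmonic maps to trees \cite{GW}.

-- For general $d$, the idea of minimizing a regularized area is due to \cite{EO}. There the area is identified with an expression in the prepotential and studied in period coordinates, on each stratum of fixed genus.

\smallskip
We keep this area and replace the rest of the argument. A holomorphic form on any curve of $\cM_0$ defines a straight line in $\cM_0$. Along this line the area can be differentiated under the integral sign, even if the genus jumps, and the Boutroux property of a minimum follows immediately.

Our two other estimates settle points that the argument of \cite{EO} does not cover. The lower bound on the area in \cite[Theorem 3.2]{EO} uses discs around the punctures that do not depend on $P$, although branch points may enter these discs as $P\to\infty$. Also, convexity in period coordinates isolates a Boutroux curve only within its own stratum. No result of \cite{EO} is used below.

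\smallskip
Section \ref{sec:curves} defines the spaces of curves and constructs the deformations.

Section \ref{sec:energy} shows that the energy has a minimum and computes its derivative.

Section \ref{sec:BC} proves the main theorem.

Sections \ref{sec:ex} and \ref{sec:conc} contain examples and closing remarks.

\section{Newton polygons and plane curves}\label{sec:curves}

\subsection{The moduli space}

All curves $P$ considered have the same leading coefficient $P_d=\cP_d$.

\begin{definition}[Moduli space]
Let $\VV(P)$ be the space of polynomials $Q$ with the following property. For $b=0$ and for each zero $b$ of $\cP_d$, all exponents of $xy\,Q(x+b,y)$ are interior points of the Newton polygon of $P(x+b,y)$. We set $\cM=\cP+\VV(\cP)$.
\end{definition}

\begin{hypothesis}[Polygon]\label{hpol}
$\VV(P)\subset\VV(\cP)$ for all $P\in\cM$.
\end{hypothesis}

This holds whenever the interior points of the polygons of $\cP$ stay in these polygons after the shift by $(-1,-1)$, because the polygons then cannot grow on $\cM$. That is the case in which the two descriptions of the shifted interior in \cite[Section 1.1 and Definition 2.1]{EO} agree. We use the hypothesis only to place the polynomial $Q$ of Lemma \ref{deform} in $\VV(\cP)$. For a holomorphic form $Q\,dx/\partial_yP$, this inclusion is asserted for all $P\in\cM$ in \cite[Theorem 2.2]{EO}.

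\subsection{Riemann surface and times}

Let $\Sigma_P$ be the disjoint union of the compact Riemann surfaces of the irreducible factors of $P$, repeated with their multiplicities. Vertical lines are omitted, since $y\,dx$ vanishes on them. The coordinates give meromorphic functions $X,Y$ on $\Sigma_P$, with $\deg X=d$. Their poles are the \emph{punctures}. Put $\theta=Y\,dX$. The Boutroux property says that $\Re\theta$ is exact away from the punctures.

Let $B$ consist of $\infty$ and the zeros of $\cP_d$. Near a point $b$ we use a coordinate $\xi$ proportional to $x-b$, or to $1/x$ if $b=\infty$. We scale it so that the discs $|\xi|\le1$ around the points of $B$ are disjoint, and we call their complement $\Omega$. Over a disc we write
\[
\theta=Z\,\frac{d\xi}{\xi},\qquad Z=(x-b)y\quad\text{or}\quad Z=-xy .
\]
Let $N=d!$ and $\zeta=\xi^{1/N}$. By Puiseux's theorem, the $d$ roots $Z_i$ of $P$ are meromorphic functions of $\zeta$ near $0$.

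\begin{definition}[Times]
The polar parts of the roots of $\cP$ at $b$, constant terms included, are denoted by
\[
T_i=\sum_{k=0}^m t_{i,k}\,\zeta^{-k},\qquad i=1,\dots,d .
\]
We let $\cM_0$ be the set of $P\in\cM$ whose roots can be numbered, at each $b\in B$, so that $Z_i-T_i\to0$ as $\zeta\to0$. At any $b\notin B$ this condition holds automatically, with $T_i=0$.
\end{definition}

\begin{hypothesis}[Real residues]\label{hres}
All $t_{i,0}$ are real.
\end{hypothesis}

This is necessary for the Boutroux property, as small loops around the punctures show. We shall use Rouch\'e's theorem in the following form.

\begin{lemma}\label{rouche}
Let $f=\prod_{i=1}^d(y-a_i)$ and $\deg g<d$. Suppose that $|g|<|f|$ outside the union of the open discs $D(a_i,e)$. Then the roots $\tilde a_i$ of $f+g$ can be numbered so that $|\tilde a_i-a_i|\le 2de$.
\end{lemma}

\begin{proof}
For $0\le s\le1$, the roots of $f+sg$ move continuously inside this union. Its connected components have diameter at most $2de$.
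\end{proof}

\begin{lemma}\label{affine}
$\cM_0$ is an affine subspace of $\cM$. Let $\kappa=1/(Nd)$. At each point of the disc around $b$, the roots of $P\in\cM_0$ can be numbered so that $|Z_i-T_i|\le C|\xi|^\kappa$, with $C$ uniform on bounded subsets of $\cM_0$.
\end{lemma}

\begin{proof}
The polynomial $p=\prod(Z-Z_i)$ equals $P$ times a factor independent of $P$. Set
\begin{equation}\label{eps}
p_0=\prod_i(Z-T_i),\qquad \mu=\prod_i\big(1+|Z-T_i|\big),\qquad
\epsilon_P(\zeta)=\sup_{Z\in\CC}\frac{|p-p_0|}{\mu}.
\end{equation}
If $P\in\cM_0$, then $Z_i-T_i=O(\zeta)$, and expanding the product gives $\epsilon_P=O(\zeta)$. Conversely, $\mu\le(2/e)^d|p_0|$ outside the discs $D(T_i,e)$ when $e\le1$. So if $\epsilon_P$ is small, Lemma \ref{rouche} with $e=3\epsilon_P^{1/d}$ gives $|Z_i-T_i|\le C\epsilon_P^{1/d}$.

Thus $P\in\cM_0$ if and only if $\epsilon_P\to0$ at every $b\in B$, and this condition is affine in $P$. Writing $P$ as an affine combination of finitely many fixed elements of $\cM_0$ shows that the bound $\epsilon_P=O(\zeta)$ is uniform on bounded sets. Away from $\xi=0$ the roots are uniformly bounded.
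\end{proof}

\begin{proposition}\label{nondeg}
If at each $b\in B$ the unbounded $T_i$ have pairwise distinct leading terms, then $\cM_0=\cM$.
\end{proposition}

This covers the nondegenerate polygons, whose side polynomials have simple roots. It is not needed for the main theorem and is proved in Appendix \ref{app}.

\subsection{Holomorphic forms as deformations}

The link between holomorphic forms and interior points goes back to Baker \cite{Bak}. Infinitesimally, these forms correspond to deformations that preserve the genus \cite{DH}. We use the whole straight line in such a direction and let the genus change.

\begin{lemma}\label{deform}
Let $P\in\cM_0$. Let $\omega=w\,dX$ be holomorphic on one component of $\Sigma_P$ and zero on the others, and let $w_i(x)$ be the value of $w$ on the sheet $Y_i$. Put
\[
Q=P\sum_i\frac{w_i(x)}{y-Y_i(x)},\qquad P^s=P-sQ\quad(s\in\mathbb R).
\]
Then $P^s\in\cM_0$. For all but finitely many $x$, its roots can be numbered so that
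\begin{equation}\label{move}
|Y_i^s-Y_i|\le4d\,|s|\sum_j|w_j|,\qquad Y_i^s=Y_i+sw_i+o(s)\quad(s\to0).
\end{equation}
\end{lemma}

\begin{proof}
The bound in \eqref{move} is Lemma \ref{rouche} with $e=2|s|\sum|w_j|$. The expansion follows from the implicit function theorem, applied to the irreducible factor that carries $\omega$. The other factors do not move.

By symmetry, the coefficients of $Q$ are rational in $x$. Since $\omega$ is holomorphic, $w_i=o(|x-b|^{-1})$ at every finite $b$, and $w_i=o(|x|^{-1})$ at infinity. Jensen's formula gives $|P_d|\prod(|y|+|Y_j|)\le2^d|P|_+$. Hence, uniformly in $y$,
\[
(x-b)\,y\,Q=o(|P|_+)\quad(x\to b),\qquad xy\,Q=o(|P|_+)\quad(x\to\infty).
\]
Taking $|y|=1$ shows that $Q$ is a polynomial. Now apply Cauchy's inequalities to $xy\,Q(x+b,y)$ on the tori $|y|=|x|^\nu$, for all real $\nu$, as $|x|\to0$ and as $|x|\to\infty$. They show that its exponents lie strictly on the inner side of every non-horizontal supporting line of the polygon of $P(x+b,y)$.

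Two horizontal lines remain. The form $\sum w_i\,dx$ is holomorphic on the sphere, hence zero, so $\deg_yQ\le d-2$. If $y^n$ divides $P$, it divides $Q$, because the components $Y=0$ are spheres and $\omega$ vanishes on them. Thus $Q\in\VV(P)\subset\VV(\cP)$. Finally, \eqref{move} gives $Z_i^s-Z_i\to0$ at each $b$, so $P^s\in\cM_0$.
\end{proof}

\section{The energy}\label{sec:energy}

\subsection{Regularized area}

We write $\langle f\rangle_r$ for the mean of $f$ on the circle $|\zeta|=r$.

\begin{definition}[Energy]
For $P\in\cM_0$ and $b\in B$, let
\[
K=\int_0^1\av{\sum_i|Z_i|^2-\sum_i|T_i|^2}_r\frac{dr}{r},\qquad
S_k=\av{\sum_i t_{i,k}\zeta^{-k}(Z_i-T_i)}_r\quad(r\text{ small}),
\]
and $E_b=K-\Re\sum_{k=1}^mS_k/k$. The energy is
\[
E(P)=\frac1{2\pi}\int_\Omega\sum_i|Y_i|^2\,d^2x+N\sum_{b\in B}E_b .
\]
\end{definition}

For small $r$, the mean in $K$ equals $\langle\sum|Z_i-T_i|^2\rangle_r$ by Parseval's identity, so $K$ is finite. Up to normalization, $E$ is the energy of \cite[Definition 3.1]{EO}.

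Locally, $E$ is a squared norm. Let $P$ range over a bounded subset of $\cM_0$. By Lemma \ref{affine}, there is a fixed neighbourhood of each $b\in B$ in which every root is close to exactly one of the distinct polar parts. Choose a smooth radial cutoff $\vartheta$ supported there and equal to $1$ near $b$. On a sheet close to $T_i$, set
\[
U=\vartheta\,\Re G_i,\qquad G_i=t_{i,0}\log\xi-N\sum_{k=1}^m\frac{t_{i,k}}{k}\,\zeta^{-k},
\]
and set $U=0$ elsewhere. By Hypothesis \ref{hres}, $U$ is single-valued. Since $dG_i=T_i\,d\xi/\xi$, the form $\sigma=\Re\theta-dU$ is smooth and closed on all of $\Sigma_P$.

\begin{lemma}\label{square}
Let $v_i$ be the value of $2\,\partial U/\partial x$ on the sheet $Y_i$. Then
\begin{equation}\label{sq}
E(P)=\frac1{2\pi}\int_\CC\sum_i|Y_i-v_i|^2\,d^2x+\mathrm{const},
\end{equation}
where the constant depends on the cutoffs but not on $P$. In particular, $E$ is continuous.
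\end{lemma}

\begin{proof}
Remove the discs $|\zeta|<r$ and expand the square. The integral of $\sum|v_i|^2$ does not depend on $P$. Since $\Re\theta$ is harmonic, Green's formula turns the cross term into $2\langle\sum\Re G_i\,\Re Z_i\rangle_r$ at each $b$. Up to a term independent of $P$, this equals
\[
2\av{\sum_i\Re G_i\,\Re(Z_i-T_i)}_r=-N\Re\sum_{k=1}^m\frac{S_k}{k}.
\]
Letting $r\to0$ gives \eqref{sq}. Continuity follows from Lemma \ref{affine} and dominated convergence.
\end{proof}

\subsection{Minimum}

\begin{theorem}\label{proper}
$E(P)\to+\infty$ as $P\to\infty$ in $\cM_0$. Hence $E$ has a minimum.
\end{theorem}

\begin{proof}
We show that each $E_b$ tends to $+\infty$. For a root $Z$, let $\delta=\min_j|Z-T_j|$. With sums taken over the $d$ roots, put
\[
A=\sup_{0<|\zeta|\le1/3}\delta,\qquad W=\int_0^1\av{\sum\delta^2}_r\frac{dr}r .
\]
Both are finite. A bound on $A$ bounds the roots on $|\zeta|=1/3$, and hence bounds $P$. So $A\to\infty$, and it suffices to prove
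\[
\text{(a)}\ \ K\ge\tfrac12W-o(A^2),\qquad
\text{(b)}\ \ A^2\le CW+o(A^2),\qquad
\text{(c)}\ \ S_k=o(W+A^2).
\]

\emph{Clusters.} Put $r_{-1}=0$, $r_m=1$ and $r_k=A^{-1/(k+1/2)}$ for $0\le k<m$. At level $k$, group the indices $j$ into clusters $I$ according to the truncation $T_I=\sum_{l>k}t_{j,l}\zeta^{-l}$.

Let $k<m$ and $|\zeta|\le3r_k$. Distinct $T_I$ are at least $c|\zeta|^{-k-1}$ apart, whereas each root is within $A+C|\zeta|^{-k}\le C|\zeta|^{-k-1/2}$ of one of them. For large $A$ the roots therefore split into clusters on this disc. The cluster $I$ contains $|I|$ roots, as it does near $0$, and the $T_j$ nearest to any of them has $j\in I$. At level $m$ there is a single cluster, on the whole unit disc.

On the cluster $I$, the function $F=\zeta^k(Z-T_I)$ is $|I|$-valued and holomorphic, with the values $t_{j,k}$, $j\in I$, at $\zeta=0$. If $f$ is continuous and subharmonic, so is $\sum_If(F)$: this is clear away from finitely many points, and those are removable.

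Let $\delta_k=|\zeta|^{-k}\min_{j\in I}|F-t_{j,k}|$ and $e_k=\max_j|\sum_{l<k}t_{j,l}\zeta^{-l}|$. Then
\begin{equation}\label{tail}
|\delta_k-\delta|\le e_k,\qquad e_0=0,\qquad e_k\le CA^{1-1/(2k-1)}\quad\text{for }k\ge1,\ |\zeta|\ge r_{k-1}.
\end{equation}

\emph{Proof of (a).} The function $f(a)=|a|^2-\min_{j\in I}|a-t_{j,k}|^2$ is convex, being a maximum of affine functions (an observation of Asplund \cite{Asp}). For $r\le r_k$, the mean value inequality for $\sum_If(F)$ reads
\[
\av{\sum_I|Z-T_I|^2}_r\ge r^{-2k}\sum_{j\in I}|t_{j,k}|^2+\av{\sum_I\delta_k^2}_r .
\]
The meromorphic function $\sum_I(Z-T_I)$ has a pole of order at most $k$, so it is orthogonal to $T_I$ on the circle. Adding $|I|\langle|T_I|^2\rangle_r$ to both sides and summing over the clusters, we get
\[
\av{\sum|Z|^2-\sum_j|T_j|^2}_r\ge\av{\sum\delta_k^2-d\,e_k^2}_r\ge\av{\tfrac12\sum\delta^2-2d\,e_k^2}_r .
\]
Integrate over $r_{k-1}\le r\le r_k$ and sum over $k$. For $k\ge1$ these intervals have logarithmic length $O(\log A)$, so \eqref{tail} gives (a).

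\emph{Proof of (b).} Take a root with $\delta=A$ at a point $\zeta_0$ with $|\zeta_0|\le1/3$. Choose $k$ with $r_{k-1}\le|\zeta_0|\le r_k$, and let $I$ be the cluster of this root. Let $\Pi$ be the monic polynomial with simple zeros at the distinct $t_{j,k}$, $j\in I$. The function
\[
f(a)=\big(1+|\Pi(a)|^2\big)^{1/\deg\Pi}-1
\]
is subharmonic and comparable to $\min_{j\in I}|a-t_{j,k}|^2$. Poisson's inequality for $\sum_If(F)$ gives $\delta_k(\zeta_0)^2\le C\langle\sum\delta_k^2\rangle_r$ for $2|\zeta_0|\le r\le3|\zeta_0|$. Integrating against $dr/r$ and using \eqref{tail} gives (b).

\emph{Proof of (c).} Let $R_k=\sum_{l>k}S_l$ for $0\le k\le m$. The means of a meromorphic function on circles that enclose the same poles are equal. Hence $H=\langle\sum Z^2-\sum_jT_j^2\rangle_r$ does not depend on $r$. For the same reason, $R_k$ is the mean of the sum over the clusters of $T_I\,(\sum_IZ-\sum_{j\in I}T_j)$ on any circle $r\le r_k$. Therefore
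\[
|H-2R_k|=\Big|\av{\sum(Z-T_I)^2-\sum_j(T_j-T_I)^2}_r\Big|\le C\av{\sum\delta^2}_r+Cr^{-2k},
\]
where each term is taken with its own cluster $I$. Average this against $dr/r$ over $A^{-1/(k+1/4)}\le r\le A^{-1/(k+1/2)}$. We obtain $|H-2R_k|\le CW/\log A+o(A^2)$. Since $R_m=0$, the same bound holds for $H$, then for every $R_k$, and so for $S_k=R_{k-1}-R_k$.
\end{proof}

\subsection{Derivative}

\begin{proposition}\label{deriv}
With $P^s$ as in Lemma \ref{deform},
\[
\frac{d}{ds}E(P^s)\Big|_{s=0}=\frac1\pi\int_{\Sigma_P}\sigma\wedge\Im\omega ,
\]
provided the cutoffs have small enough support.
\end{proposition}

\begin{proof}
Near each $b\in B$, \eqref{move} gives $|Z_i^s-Z_i|\le C|s|$. For small $s$ the two roots are thus attached to the same polar part, and the $v_i$ in \eqref{sq} do not change. By \eqref{move}, the difference quotient of the integrand of \eqref{sq} converges almost everywhere to $2\Re\sum\overline{(Y_i-v_i)}\,w_i$. It is bounded by
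\[
C\sum_j|w_j|\,\Big(\sum_i|Y_i-v_i|+\sum_j|w_j|\Big),
\]
which is integrable because $\sigma$ and $\omega$ are square integrable. Dominated convergence gives the formula.
\end{proof}

\section{Boutroux curves}\label{sec:BC}

\begin{theorem}[Main theorem]\label{main}
Under Hypotheses \ref{hpol} and \ref{hres}, the space $\cM_0$ contains a Boutroux curve, and Boutroux curves are isolated in $\cM_0$. In particular, $\cM$ contains a Boutroux curve, and if the times are constant on $\cM$, Boutroux curves are isolated in $\cM$.
\end{theorem}

\subsection{Proof of existence}

Let $P$ minimize $E$ (Theorem \ref{proper}). By Proposition \ref{deriv}, $\int\sigma\wedge\Im\omega=0$ for every holomorphic form $\omega$ on each component of $\Sigma_P$. On a compact Riemann surface, the forms $\Im\omega$ represent all real de Rham classes of degree one, and the intersection pairing is nondegenerate \cite[Chapter III]{FK}. So $\sigma$ is exact. Then $\Re\theta=\sigma+dU$ is exact away from the punctures. \qed

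\subsection{Proof of isolation}

The model is Euler's identity for a quasi-homogeneous curve: on the branches $Z=c_j\xi^\alpha$, the form $\theta-dZ/\alpha$ vanishes. A general singularity has several exponents $\alpha$, so we replace $1/\alpha$ by a slowly varying function $\beta$. We then apply Riemann's bilinear argument.

Let $P\in\cM_0$ be a Boutroux curve, with $\Re\theta=dh$ on the normalization of the reduced curve. From now on $Y_j$ and $Z_j$ denote the \emph{distinct} roots of $P$. Add to $B$ the points where two of them meet, and shrink the discs so that they remain disjoint.

Let $\tilde P\in\cM_0$ be a Boutroux curve close to $P$. We claim that every component $\tilde\Sigma$ of $\Sigma_{\tilde P}$ is mapped into $\{P=0\}$. This suffices, because $\tilde P/\cP_d$ is then a product of irreducible factors of $P/\cP_d$ in $\CC(x)[y]$, which leaves finitely many possibilities.

Suppose that some $\tilde\Sigma$ is not mapped into $\{P=0\}$. Call a point of $\tilde\Sigma$ \emph{exceptional} if it lies over $B$ or maps into $\{P=0\}$. There are finitely many such points. The constants $c,C$ below do not depend on $\tilde P$.

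\medskip
\emph{Step 1: a closed form on $\tilde\Sigma$.} Over $\Omega$, each point of $\tilde\Sigma$ is close to a single root $Y_i$, and we set $\eta=(Y-Y_i)\,dX$. Over a disc, put
\[
z_j=Z-Z_j,\qquad\delta=\min_j|z_j|,\qquad\ell=\frac1{\log(1/\delta)},\qquad\beta=\frac{\log|\xi|}{\log\delta},\qquad
\chi_j=\frac{(2\delta-|z_j|)_+}{\sum_l(2\delta-|z_l|)_+}.
\]
Lemma \ref{affine} gives $\delta\le C|\xi|^\kappa$. Together with the continuity of the roots, this shows that $\sup\delta\to0$ as $\tilde P\to P$.

Call $j$ \emph{active} at a point if $|z_j|\le2\delta$ there. Roots with different polar parts stay a fixed distance apart, so all active roots share one polar part $T$. Let $G$ and $g_j$ be the term-by-term primitives of $T\,d\xi/\xi$ and $Z_j\,d\xi/\xi$. Set
\[
u_j=g_j+\beta z_j,\qquad u=\sum_j\chi_ju_j,\qquad\eta=\theta-du .
\]
Only the term $t_0\log\xi$ of $G$ can make $u$ multivalued. Since $t_0$ is real, $du$ and $\Re u$ are single-valued.

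On $|\xi|=1$ only one index is active and $\beta=0$, so the local primitives of the two expressions for $\eta$ match. Near a point over $B$ we have
\begin{equation}\label{centre}
\eta=(Z-T)\frac{d\xi}\xi-d(u-G),\qquad |Z-T|+|u-G|\le C|\xi|^{\kappa/2},
\end{equation}
and these bounds hold on the whole disc. Thus $\eta$ has continuous local primitives on all of $\tilde\Sigma$. They are locally Lipschitz away from the exceptional points.

\medskip
\emph{Step 2: $\Re\eta$ is exact.} Join a generic point of the sphere to the critical values of $X|_{\tilde\Sigma}$ by geodesic arcs. The preimage of this star is a graph whose complement is a union of discs. So $H_1(\tilde\Sigma)$ is generated by loops $\gamma$ made of at most $2d$ lifts of geodesic arcs.

Write $\Re\theta=d\tilde h$ on $\tilde\Sigma$. Then $\Re\eta$ has the primitive $\tilde h-h$ over $\Omega$, where $h$ is evaluated on the nearest root, and the primitive $\tilde h-\Re u$ over the discs. On the boundary circles these primitives differ by one of the finitely many constants $h-\Re g_j$. Each $\gamma$ crosses the circles a bounded number of times. Hence $\Re\oint_\gamma\eta$ belongs to a finite set independent of $\tilde P$.

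On the other hand, $\oint_\gamma\eta\to0$ as $\tilde P\to P$, uniformly in $\gamma$. Indeed, by \eqref{centre} the parts of $\gamma$ in $|\xi|<r$ contribute $O(r^{\kappa/2})$. For fixed $r$, only one index is eventually active on the remaining parts. There $\eta=(Y-Y_i)\,dX-d(\beta z_i)$, with $\beta=0$ over $\Omega$, and the integral tends to $0$. So $\Re\oint_\gamma\eta=0$ once $\tilde P$ is close enough to $P$.

\medskip
\emph{Step 3: $\eta$ is almost of type $(1,0)$.} Over a disc, write $\xi=e^{\tau+\mathrm i\varphi}$ and $f'=\xi\,df/d\xi$, and measure forms in the metric $|d\xi/\xi|$. Let $i$ be an index with $|z_i|=\delta$, and put
\[
n=\delta+\beta|z_i'|,\qquad\lambda_j=(z_j-\beta z_j')\,\frac{d\xi}\xi .
\]
Since $d\beta=-\ell\,d\tau+\beta\ell\,d\delta/\delta$, we have, almost everywhere,
\begin{equation}\label{dbeta}
\delta\,|d\beta|\le\ell\,n .
\end{equation}

Suppose that some $j\ne i$ is also active, and let $D=Z_j-Z_i$. Then $|D|\le3\delta$. For one of finitely many exponents $\alpha>0$, the Puiseux expansion of $D$ gives
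\[
c|\xi|^\alpha\le|D|\le C|\xi|^\alpha,\qquad D'=\alpha D\,\big(1+O(\zeta)\big),\qquad g_j-g_i=\frac D\alpha\,\big(1+O(\zeta)\big).
\]
Put $\rho=|\xi|^\alpha/\delta\le C$. By the definition of $\beta$, we have $1-\alpha\beta=\ell\log\rho$. Hence
\[
\beta\ge c,\qquad|D|\,|1-\alpha\beta|\le C\ell\delta\,\rho|\log\rho|\le C\ell\delta .
\]
Moreover, $|\zeta|\le C\delta^{1/(N\alpha)}\le C\ell$ and $\beta|\zeta|=\ell|\zeta|\log(1/|\xi|)\le C\ell$. It follows that
\[
|u_j-u_i|=|g_j-g_i-\beta D|\le C\ell\delta,\qquad
|\lambda_j-\lambda_i|=|D-\beta D'|\le C\ell\delta,\qquad
|z_j'|+|z_i'|\le Cn .
\]
The last bound gives $|d\chi_j|\le Cn/\delta$ for all $j$. Where only $i$ is active, all $d\chi_j$ vanish. As $\theta-du_j=\lambda_j-z_j\,d\beta$, we conclude in both cases that
\begin{equation}\label{eta}
\eta=\sum_j\chi_j(\lambda_j-z_j\,d\beta)-\sum_j(u_j-u_i)\,d\chi_j=\lambda_i+O(\ell\,n).
\end{equation}

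\medskip
\emph{Step 4: Stokes' formula.} Near a point over $B$, both $\delta$ and $z_i'$ are $O(\zeta)$, and $\beta=O(\log(1/|\xi|))$. Near the other exceptional points, $\eta$ is bounded in a local coordinate. So $\int n^2\,d\tau\,d\varphi$ is finite, and $\oint|\eta|\to0$ on small circles around the exceptional points. Since $\Re\eta$ is exact and $\Im\eta$ is closed, Stokes' formula gives
\[
\int_{\tilde\Sigma}\Re\eta\wedge\Im\eta=0 .
\]
Over a disc, \eqref{eta} gives
\[
\Re\eta\wedge\Im\eta=\Big(\delta^2+\beta^2|z_i'|^2-\beta\,\partial_\tau(\delta^2)+O(\ell n^2)\Big)\,d\tau\,d\varphi .
\]
The function $\beta\delta^2$ vanishes at both ends of each lifted ray $\varphi=\mathrm{const}$. Integration by parts therefore replaces $-\beta\,\partial_\tau(\delta^2)$ by $\delta^2\partial_\tau\beta$, which is $O(\ell n^2)$ by \eqref{dbeta}. Altogether,
\[
0=\int_{X^{-1}(\Omega)}|Y-Y_i|^2\,d^2x+\sum_{b\in B}\int\big(\delta^2+\beta^2|z_i'|^2\big)\big(1+O(\ell)\big)\,d\tau\,d\varphi .
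\]
When $\tilde P$ is close to $P$, $\ell$ is uniformly small and the right side is strictly positive. This contradiction proves the claim, and with it the theorem. \qed

\section{Examples}\label{sec:ex}

\begin{example}[Weierstrass and Strebel curves]
Both hypotheses hold for $y^2-x^3+g_2x+g_3$ with $g_3\ne0$, and $\cM$ is the line of all values of $g_3$. They also hold for $y^2D(x)^2-R(x)$, where $D$ has $n\ge4$ simple zeros, $\deg R=2n-4$, $R(0)\ne0$, and $R/(dD/dx)^2>0$ at the zeros of $D$. In both cases Proposition \ref{nondeg} gives $\cM_0=\cM$.
\end{example}

\begin{example}[Isolation needs fixed times]
For $\cP=(y-x^2)^2-x-1$, both hypotheses hold and $\cM=\{(y-x^2)^2-x-s:s\in\CC\}$. Each of these curves is isomorphic to $\CC$, so all of them are Boutroux curves. The times depend on $s$, since $y=x^2\pm(x^{1/2}+\frac s2x^{-1/2}+\cdots)$.
\end{example}

\begin{example}[Existence needs a condition on the polygon]
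For $\cP=y^3-x^5-x^4-x^3$, the space $\cM$ consists of the curves $y^3=R(x)=x^5+x^4+x^3+sx^2$. There is a single puncture, so the residue is zero. We show that none of these curves has the Boutroux property.

The symmetry $y\mapsto e^{2\pi\mathrm i/3}y$ would force all periods to vanish. Then $\theta=d(a(x)y)$ for a rational function $a\sim3x/8$ such that $ay$ has no finite pole. The equation $da/dx+(a/3R)\,dR/dx=1$ makes $a$ vanish at the simple and double zeros of $R$.

If $s\ne0$, then $R$ has at least three distinct zeros, all simple or double. So $a$ is a polynomial of degree one with three zeros, which is impossible. If $s=0$, the only candidate is $ay=\frac38(x^2+x+1)^{4/3}$, and its differential is not $\theta$.
\end{example}

\section{Conclusion}\label{sec:conc}

Every local minimum of the regularized area is a Boutroux curve, whatever its singularities, and no Boutroux curve is a limit of others with the same times.

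The polygon serves only to keep the lines of Lemma \ref{deform} inside $\cM$. The proof therefore applies unchanged when $\cM$ is the space of all polynomials with leading term $\cP_d\,y^d$ and $x$-degree at most that of $\cP$. So for \emph{every} $\cP$ with real residues there is a Boutroux curve with the same leading coefficient and the same times.

\appendix
\section{Times of a nondegenerate polygon}\label{app}

\begin{proof}[Proof of Proposition \ref{nondeg}]
Let $Q\in\VV(\cP)$ and $b\in B$. Let $q$ be the change that adding $Q$ to $\cP$ produces in the polynomial $p$ of Lemma \ref{affine}. By that lemma's proof, it suffices to show that $q=o(\mu)$ as $\zeta\to0$, uniformly in $Z$, with $\mu$ as in \eqref{eps}.

An interior exponent can be moved slightly to the left or right without leaving the polygon. By the weighted arithmetic--geometric mean inequality, this gives $ZQ=o(|\cP|_+)$, uniformly in $y$. Also $|\cP|_+\le|\cP_d|\prod(|y|+|Y_j|)$, where the $Y_j$ are the roots of $\cP$. Hence
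\[
Zq=o\Big(\prod_j\big(|Z|+|T_j|\big)\Big)\qquad\text{for }|Z|\ge1 .
\]
The unbounded $T_j$ have distinct leading terms, so $|Z|+|T_j|\le C(1+|Z-T_j|)$ for all indices $j$ but at most one. For that one, $T_j$ is relatively close to $Z$, so $|Z|+|T_j|\le C|Z|$. Thus $q=o(\mu)$ for $|Z|\ge1$. The maximum principle extends this to $|Z|\le1$, where $\mu$ is comparable to $\prod(1+|T_j|)$.
\end{proof}

\begin{thebibliography}{GW16}

\bibitem[Asp69]{Asp} E. Asplund, \emph{\v Ceby\v sev sets in Hilbert space}, Trans. Amer. Math. Soc. 144 (1969), 235--240.

\bibitem[Bak93]{Bak} H. F. Baker, \emph{Examples of the application of Newton's polygon to the theory of singular points of algebraic functions}, Trans. Cambridge Philos. Soc. 15 (1893), 403--450.

\bibitem[Ber07]{Ber} M. Bertola, \emph{Boutroux curves with external field: equilibrium measures without a minimization problem}, arXiv:0705.3062.

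\bibitem[DH88]{DH} S. Diaz and J. Harris, \emph{Ideals associated to deformations of singular plane curves}, Trans. Amer. Math. Soc. 309 (1988), 433--468.

\bibitem[EO24]{EO} B. Eynard and S. Oukassi, \emph{Existence of Boutroux curves, $g$-functions and spectral networks from Newton's polygon}, arXiv:2411.11608.

\bibitem[FK92]{FK} H. M. Farkas and I. Kra, \emph{Riemann Surfaces}, 2nd ed., Springer, 1992.

\bibitem[GW16]{GW} S. Gupta and M. Wolf, \emph{Meromorphic quadratic differentials and measured foliations on a Riemann surface}, arXiv:1612.08043.

\bibitem[KS13]{KS} A. B. J. Kuijlaars and G. L. F. Silva, \emph{S-curves in polynomial external fields}, arXiv:1311.7026.

\bibitem[Str84]{Str} K. Strebel, \emph{Quadratic Differentials}, Springer, 1984.

\end{thebibliography}

\end{document}
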